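# Integral quantum skew Howe duality in types B, C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodish and Tubbenhauer proved a quantum $(\mathfrak{sp}_{2n},\mathfrak{sp}_2)$ Howe duality over $\mathbb Z[q,q^{-1}]$. We extend it to $(\mathfrak{sp}_{2n},\mathfrak{sp}_{2m})$ for all $m$, and prove the corresponding dualities for tensor powers of spin modules in types B and D. The double centralizer property holds over every commutative ring and for every invertible value of $q$.

## 1. Introduction

Put $\mathcal A=\mathbb Z[q,q^{-1}]$ and $\mathbb F=\mathbb Q(q)$.

### Known results

Outside type A, Howe [Ho] has two dualities on exterior algebras, for the pairs $(\mathfrak{sp}_{2n},Sp_{2m})$ and $(\mathfrak{so}_{2n},O_N)$. They have been extended in three directions.

* **Positive characteristic, $q=1$.** Adamovich and Rybnikov [AR] treated this case using tilting modules.
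* **Generic $q$, all ranks.** Sartori and Tubbenhauer [ST] quantized the dualities, replacing one partner by a coideal subalgebra (an ıquantum group). Bae and Kwon [BK] gave explicit actions and a super version. Wenzl [We] found the centralizers of tensor powers of spin modules in types B and D; see also [Ab]. Bodish, Elias and Rose [BER] gave a presentation of the type B centralizer. These results are all semisimple.
* **Over $\mathcal A$.** Bodish and Tubbenhauer [BT] proved the symplectic duality for $m=1$, and raised the case $m>1$.

To my knowledge, [BT] is the only integral quantum case of these dualities known so far, apart from small ranks that reduce to type A.

### The new result

We treat three families. Here $\Lambda=\bigoplus_k\Lambda^k$ is the type C quantum exterior algebra of [BT].

| Type | $\mathfrak g$ | Module $M$ | Dual algebra $U^\imath$ |
|---|---|---|---|
| C | $\mathfrak{sp}_{2n}$, $n\ge1$ | $\Lambda^{\otimes m}$; put $N=2m$ | type AII, for $\mathfrak{sp}_{2m}$ |
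| D | $\mathfrak{so}_{2n}$, $n\ge2$ | $S^{\otimes N}$, with $S$ the sum of the half-spin modules | type AI, for $O_N$ |
| B | $\mathfrak{so}_{2n+1}$, $n\ge1$ | $S^{\otimes N}$, with $S$ the spin module | type AI, nonclassical |

In types C and D, $U^\imath$ is the integral idempotented ıquantum group of Bao and Wang [BW]. In type B it is generated by the divided powers used in [BER]. The definitions are in §2.

Let $U$ be Lusztig's idempotented $\mathcal A$-form of $U_q(\mathfrak g)$, with Weyl modules $\Delta(\lambda)$ and dual Weyl modules $\nabla(\lambda)$. Let $\pi$ be the set of dominant weights of $M$. Let $H_\lambda=\operatorname{Hom}_U(\Delta(\lambda),M)$ be the module of highest weight vectors of weight $\lambda$. A ring as a subscript denotes base change.

In type C, $\pi$ consists of the partitions with at most $n$ parts, each at most $m$. Put
$$\lambda^\dagger_a=\#\{i\le n:\lambda_i\le m-a\},\qquad 1\le a\le m .$$
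For a partition $\mu$ with at most $m$ parts, define $\Delta^\imath(\mu)=U^\imath\eta_\mu$. Here $\eta_\mu$ is an extremal vector of weight $(\mu_1,0,\mu_2,0,\dots,\mu_m,0)$ in the simple quantum $\mathfrak{gl}_{2m}$-module of highest weight $\mu$. This module does not depend on $n$.

**Theorem.** In all three families, $U$ and $U^\imath$ have commuting actions on $M$, and the following hold.

**(a)** For every commutative $\mathcal A$-algebra $R$, both maps
$$U_R\longrightarrow\operatorname{End}_{U^\imath_R}(M_R),\qquad U^\imath_R\longrightarrow\operatorname{End}_{U_R}(M_R)$$
are surjective. Both centralizers commute with base change.

**(b)** $M$ is a tilting $U$-module. It has a filtration by $U\otimes U^\imath$-submodules with one factor $\Delta(\lambda)\otimes H_\lambda^\vee$ for each $\lambda\in\pi$, where $\vee$ is the contravariant dual. It has another with factors $\nabla(\lambda)\otimes H_\lambda$.

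**(c)** In type C,
$$\operatorname{Hom}_U(\Delta(\lambda),M)\cong\Delta^\imath(\lambda^\dagger),\qquad \operatorname{Hom}_{U^\imath}(\Delta^\imath(\lambda^\dagger),M)\cong\Delta(\lambda).$$
For every field $\Bbbk$ over $\mathcal A$, the images of $U_\Bbbk$ and $U^\imath_\Bbbk$ are Ringel dual quasi-hereditary algebras, and $M_\Bbbk$ is a full tilting module for both. Each $\Delta^\imath_\Bbbk(\mu^\dagger)$ has a simple head $L^\imath_\Bbbk(\mu^\dagger)$, and
$$[\Delta^\imath_\Bbbk(\lambda^\dagger):L^\imath_\Bbbk(\mu^\dagger)]=(T_\Bbbk(\mu):\Delta_\Bbbk(\lambda))\qquad(\lambda,\mu\in\pi),$$
where $T_\Bbbk(\mu)$ is the indecomposable tilting $U_\Bbbk$-module.

Type C with $m=1$ is the main theorem of [BT]. That paper writes the Hom spaces in (c) as dual Weyl modules. With the natural left actions they are Weyl modules, in agreement with the isomorphism $\ker F|_{\Lambda^k}\cong\Delta(\varpi_k)$ proved there.

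The commuting actions and the case $R=\mathbb F$ are known. The new content is the integral statement in all ranks, which includes every root of unity and characteristic $2$.

The main step is Proposition 6, a triangular basis of $H_\lambda$ obtained from monomials in divided powers. It is in the spirit of [LT] and of Elias's light ladders [El]. The use of tilting modules follows [AR] and [AST], and Proposition 10 adapts an argument of Hu and Xiao [HX].

## 2. The two actions

A *unit* always means a unit of $\mathcal A$. All quantum groups have the coproduct
$$e\mapsto e\otimes1+k\otimes e,\qquad f\mapsto f\otimes k^{-1}+1\otimes f .$$

### 2.1. The action of $U$

The module $M$ has a basis $v_P$ indexed by the $n\times N$ matrices $P$ with entries $\pm1$. The weight of $v_P$ is $\frac12\sum_{i,j}P_{ij}\epsilon_i$. The generator $k_i$ acts in weight $\mu$ by $q_i^{\langle\mu,\alpha_i^\vee\rangle}$. Here $q_i=t$ for $i<n$, and $(t,q_n)$ is $(q^2,q)$, $(q,q^2)$, $(q,q)$ in types B, C, D respectively.

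For $i<n$, the generator $e_i$ acts on a column by changing the entries $(-,+)$ in rows $i,i+1$ to $(+,-)$. The generator $e_n$ acts as follows.

* In type B, it changes the last entry of a column from $-$ to $+$.
* In type D, it changes the last two entries of a column from $(-,-)$ to $(+,+)$.
* In type C, it acts on a pair of columns $2a-1,2a$ and changes its last row from $--$ to $++$.

The $f_i$ make the reverse changes. All coefficients are $1$, and an impossible change gives $0$. The coproduct extends these actions to $M$.

In type C with $N=2$ this is exactly the module $\Lambda$ of [BT, §2.2]. Their basis vector $v_J$ corresponds to the matrix with $P_{i1}=+$ iff $i\in J$, and $P_{i2}=-$ iff $-i\in J$.

Give $M$ the bilinear form for which the $v_P$ are orthonormal, and write $*$ for adjoints. Then $e_i^*=q_i^{-1}f_ik_i$, because this holds on the factors above and is preserved by the coproduct. Thus $M$ is its own contravariant dual, and $\mathcal E:=\operatorname{End}_U(M)$ is stable under $*$.

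We use the following standard facts; see [Lu, Ch. 27], [Ka], [Dot], [Don, Appendix] and [BT, §4.1].

* **(W1)** Tensor products of modules with Weyl filtrations have Weyl filtrations.
* **(W2)** Over $\mathcal A$ or a field, $\operatorname{Ext}^1(\Delta(\lambda),\nabla(\mu))=0$, and $\operatorname{Hom}(\Delta(\lambda),\nabla(\mu))$ is free of rank $\delta_{\lambda\mu}$.
* **(W3)** $\operatorname{Ext}^1(\Delta(\lambda),\Delta(\mu))=0$ unless $\mu>\lambda$. So Weyl filtrations can be reordered with larger weights first. In particular, if $X$ has a Weyl filtration, $\lambda$ is a maximal weight of $X$ and $X_\lambda=\mathcal Av$, then $Uv\cong\Delta(\lambda)$ is an $\mathcal A$-direct summand of $X$. Hence $\Delta_\Bbbk(\lambda+\mu)$ embeds in $\Delta_\Bbbk(\lambda)\otimes\Delta_\Bbbk(\mu)$.
* **(W4)** Over a field, a finite-dimensional module $X$ has a Weyl filtration if $\operatorname{Ext}^1(X,\nabla(\mu))=0$ for all $\mu$.

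Each $\Lambda^k$ has a Weyl filtration [BT, §4], and $S$ is a sum of minuscule Weyl modules. By (W1) and self-duality, $M$ is tilting.

### 2.2. The dual action

Put $p=-t^{-1}$. Let $\mathbf U=U_p(\mathfrak{gl}_N)$ over $\mathbb F$, with generators $E_j,F_j,K_j$ for $1\le j<N$.

Let $W$ be the span of the sign rows of length $N$. On positions $j,j+1$ of a row, $F_j$ changes $-+$ to $+-$, and $E_j$ does the reverse. The operator $K_j$ acts by $p$ on $-+$, by $p^{-1}$ on $+-$, and by $1$ otherwise.

Identify $M$ with $W^{\otimes n}$, **listing the rows in the order $n,n-1,\dots,1$**. The $\mathfrak{gl}_N$-weight of $v_P$ is $\nu=(\nu_j)$, where $\nu_j$ is the number of minus signs in column $j$.

In types B and D, let $\mathbf U^\imath\subset\mathbf U$ be generated by
$$B_j=F_j+p^{-1}E_jK_j^{-1}+\kappa K_j^{-1},$$
where $\kappa=0$ in type D and $\kappa=(q+q^{-1})^{-1}$ in type B. In type C, let it be generated by $E_j,F_j,K_j^{\pm1}$ for odd $j$, together with
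$$B_j=F_j+Y_j,\qquad Y_j=-p\,\mathsf T_{j-1}\mathsf T_{j+1}(E_j)K_j^{-1}\qquad(j\text{ even}).$$
Here $\mathsf T_l$ is Lusztig's automorphism with $\mathsf T_l(E_j)=E_lE_j-p^{-1}E_jE_l$ for $|l-j|=1$. These are the usual right coideal subalgebras: the coproduct maps $\mathbf U^\imath$ into $\mathbf U^\imath\otimes\mathbf U$.

In types C and D, the idempotented form of $\mathbf U^\imath$ has an idempotent $1_\zeta$ for each class $\zeta$ of weights. The class of $\nu$ is $(\nu_1-\nu_2,\nu_3-\nu_4,\dots)\in\mathbb Z^m$ in type C, and $\nu\bmod2$ in type D. Following [BW], $U^\imath$ consists of those elements $u$ of the idempotented form for which every $u1_\nu$ lies in Lusztig's integral form. It therefore preserves $M$.

In type B, put
$$\beta_i=(-1)^i\frac{[2i+1]_q}{[2]_q},\qquad \Phi_r(x)=\frac{(x-\beta_0)\cdots(x-\beta_{r-1})}{[r]_p!},$$
and let $U^\imath$ be the $\mathcal A$-algebra generated by the $\Phi_r(B_j)$. These are the polynomials that define the elements $\mathsf X^{(r)}$ of [BER]. Lemma 2 shows that they preserve $M$.

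The next lemma is known [ST, We, BK]. We verify it in our conventions.

**Lemma 1.** The actions of $U$ and $U^\imath$ on $M_{\mathbb F}$ commute.

*Proof.* The algebra $\mathbf U$ preserves $\mathfrak g$-weights, and $U$ preserves the classes $\zeta$.

For $i<n$, the operators $e_i,f_i$ commute with $E_j,F_j$. By the coproduct formulas it suffices to check this on $2\times2$ matrices. With one or three minus signs, all coefficients are $1$ and the check is immediate. With two minus signs, list matrices by rows and put $\gamma=(+-;-+)$ and $\gamma'=(-+;+-)$. Then
$$e(--;++)=f(++;--)=\gamma+t^{-1}\gamma',\qquad F(-+;-+)=E(+-;+-)=\gamma+p^{-1}\gamma'.$$
Since $p=-t^{-1}$, the first vector is killed by $E,F$ and the second by $e,f$. So all mixed products vanish there.

By the coideal property, if $\theta\in\operatorname{End}(W)$ commutes with $\mathbf U^\imath$, then so does $\theta$ acting on row $n$ of $M$. We use this for $e_n$ and $f_n$.

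*Type D.* On $W$, the operator $B_j$ exchanges $-+$ and $+-$ and kills $++$ and $--$. So it commutes with the operator $\sigma$ that negates row $n$. Now use $e_n=\sigma e_{n-1}\sigma$ and $f_n=\sigma f_{n-1}\sigma$.

*Type B.* We may take $N=2$. On $W$, the operator $B_1-\kappa$ kills $++$ and $--$, and has matrix $\left(\begin{smallmatrix}-q&1\\1&-q^{-1}\end{smallmatrix}\right)$ in the basis $-+,\,+-$. It kills $e_n(--)=f_n(++)=q^{-1}(-+)+(+-)$, and its image is killed by $e_n,f_n$.

*Type C.* The generators with odd $j$ clearly commute with $e_n,f_n$ on $W$. For $B_j$ we may take $N=4$ and $j=2$. Write $w_I$ for the row with minus signs at the positions $I$. The nonzero values of $B_2$ are
$$w_2\mapsto w_3,\quad w_4\mapsto w_1,\quad w_{124}\mapsto w_{134},\quad w_{234}\mapsto w_{123},$$
$$w_{12}\mapsto w_{13},\quad w_{34}\mapsto-q^{-2}w_{13},\quad w_{24}\mapsto w_{34}-q^2w_{12}.$$
The operator $f_n$ sends $w_1,w_2,w_3,w_4$ to $w_{134},w_{234},w_{123},w_{124}$, and $e_n$ reverses this. Also $B_2$ kills $f_nw_\emptyset=e_nw_{1234}=q^{-2}w_{12}+w_{34}$, while $e_n,f_n$ kill $w_{13}$ and $w_{34}-q^2w_{12}$. These formulas give the commutation. ∎

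Let $\mathcal I$ be the image of $U^\imath$ in $\operatorname{End}(M_{\mathbb F})$.

## 3. Divided powers

Put $b_j^{(0)}=1$. For $r\ge1$ define operators $b_j^{(r)}$ as follows.

* In type B, $b_j^{(r)}=\Phi_r(B_j)$.
* In type D, put $\Pi_r(x)=\prod_{i=0}^{r-1}(x-[r-1-2i]_p)$. In weight $\nu$, let $b_j^{(r)}$ be $\Pi_r(B_j)/[r]_p!$ if $\nu_j-\nu_{j+1}\not\equiv r\pmod 2$, and $B_j\Pi_{r-1}(B_j)/[r]_p!$ otherwise.
* In type C, $b_j^{(r)}=F_j^{(r)}$ for odd $j$, and $b_j^{(r)}=\sum_{a=0}^rp^{-a(r-a)}Y_j^{(a)}F_j^{(r-a)}$ for even $j$. Here $Y_j^{(a)}=Y_j^a/[a]_p!$.

In types B and D we compute with the following recursion. The coproduct of $B_j$ is $B_j\otimes K_j^{-1}+1\otimes(F_j+p^{-1}E_jK_j^{-1})$. Let $x$ be the action of $B_j$ on $W^{\otimes a}$, with $x=\kappa$ for $a=0$. On $W^{\otimes a}\otimes W$, the operator $B_j$ acts as $x$ if the new row has equal entries at $j,j+1$. On the entries $-+,\,+-$ it acts as
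$$\mathsf B(x)=\begin{pmatrix}p^{-1}x&1\\1&px\end{pmatrix}.\tag{1}$$

**Lemma 2.** We have $\mathcal I\subset\mathcal E$, and $\mathcal I$ contains every $b_j^{(r)}$ and its adjoint.

*Proof.* In types B and D, (1) shows that $B_j$ is self-adjoint, and hence so is $b_j^{(r)}$.

*Type D.* The $b_j^{(r)}1_\zeta$ are the ıdivided powers, which are integral by [BeW].

*Type B.* We must show that $\Phi_r(B_j)$ preserves $M$. The matrix $\mathsf B(\beta_i)$ has trace $\beta_{i-1}+\beta_{i+1}$ and determinant $\beta_i^2-1=\beta_{i-1}\beta_{i+1}$, where $\beta_{-1}=\beta_0$. By Cayley–Hamilton, $\Phi_r(\mathsf B(\beta_i))=0$ for $0\le i\le r-2$. So every entry of $\Phi_r(\mathsf B(x))$ is a linear combination of $\Phi_r(x)$ and $\Phi_{r-1}(x)$.

Comparing the two top coefficients, and using $\sum_{i=0}^{r-1}\beta_i=\kappa[r]_p$, gives
$$\Phi_r(\mathsf B(x))=\begin{pmatrix}p^{-r}&0\\0&p^r\end{pmatrix}\Phi_r(x)+\begin{pmatrix}-qp^{1-r}&1\\1&-q^{-1}p^{r-1}\end{pmatrix}\Phi_{r-1}(x).$$
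Since $\Phi_r(\kappa)=\delta_{r0}$, integrality follows by induction on the number of rows.

*Type C.* Let $j$ be even and put $Z=(1-p^{-2})E_{j-1}E_{j+1}\in\mathbf U^\imath$. The relations of $\mathbf U$ give $F_jY_j-p^{-2}Y_jF_j=Z$, and show that $Z$ commutes with $F_j$ and $Y_j$. Hence
$$F_jY_j^{(a)}=p^{-2a}Y_j^{(a)}F_j+p^{1-a}ZY_j^{(a-1)},$$
and therefore
$$B_jb_j^{(r)}=[r+1]_p\,b_j^{(r+1)}+p^{1-r}Z\,b_j^{(r-1)}.$$
By induction $b_j^{(r)}\in\mathbf U^\imath$. It lies in Lusztig's integral form, because $Y_j^{(a)}=(-p)^a\,\mathsf T_{j-1}\mathsf T_{j+1}(E_j^{(a)})K_j^{-a}$. Thus $b_j^{(r)}1_\zeta\in U^\imath$.

Adjoints on $M$ are given by the anti-involution $\wp$ with $\wp(E_j)=p^{-1}F_jK_j$ and $\wp(K_j)=K_j$. It preserves Lusztig's form, and it preserves $\mathbf U^\imath$ by [BW, Proposition B]. So the adjoints lie in $\mathcal I$ too. ∎

A *$j$-flip* of a row exchanges its entries at $j,j+1$, provided they are unequal.

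**Lemma 3.** In types B and D, the coefficient of $v_Q$ in $b_j^{(r)}v_P$ vanishes unless $Q$ arises from $P$ by $j$-flips in at most $r$ rows. If $Q$ arises by $j$-flips in exactly $r$ rows, the coefficient is a unit.

*Proof.* We prove this for $\Phi(B_j)$, where $\Phi$ is any polynomial of degree $r$ whose leading coefficient is a unit divided by $[r]_p!$. By (1), the diagonal entries of $\Phi(\mathsf B(x))$ are polynomials of this kind of degree $r$. The off-diagonal entries are of this kind of degree $r-1$, since those of $\mathsf B(x)^r$ have leading term $[r]_px^{r-1}$; they vanish if $r=0$. Now induct on the number of rows. ∎

In type C the corresponding fact follows directly from the coproduct. The operator $F_j^{(r)}$ changes $-+$ to $+-$ in exactly $r$ rows, in all possible ways, with coefficients that are powers of $p$.

## 4. A basis of highest weight vectors

### 4.1. Paths

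A *path* is a function $h:\{0,\dots,N\}\to\mathbb Z$ with $h(0)=0$ and steps $\pm1$. Paths are compared pointwise. A path has a *peak* at $j$ if $h(j)>h(j\pm1)$, and a *valley* at $j$ if $h(j)<h(j\pm1)$.

The *heights* of $P$ are the paths $h_i^P(j)=P_{i1}+\dots+P_{ij}$, with one exception: **in type D, $h_n^P$ is the absolute value of this sum**. A $j$-flip changes a height at most at the position $j$.

Put $c=-1$ in type C, and $c=0$ otherwise. Call $P$ *admissible* if
$$h_1^P\ge h_2^P\ge\dots\ge h_n^P\ge c .$$
Let $\mathcal P(\lambda)$ be the set of admissible matrices of weight $\lambda$.

**Lemma 4.** The rank of $H_\lambda$ is $|\mathcal P(\lambda)|$.

*Proof.* The character of $M$ is $\chi^N$, where $\chi=\prod_i(x_i^{1/2}+x_i^{-1/2})$. Let $a_\ell$ be the alternating sum of $x^\ell$ over the Weyl group. Then $\chi a_\ell=\sum_\eta a_{\ell+\eta}$, summed over $\eta\in\{\pm\frac12\}^n$.

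If $\ell\in\mathbb Z^n\cup(\frac12+\mathbb Z)^n$ is strictly dominant, each $\ell+\eta$ is either strictly dominant or on a wall, where $a_{\ell+\eta}=0$. So $\chi^Na_\rho$ is a sum over the $N$-step walks from $\rho$ that stay strictly dominant. These walks are the admissible matrices. Apply Weyl's character formula. ∎

Write $Q\prec P$ if, for some $i$, we have $h_a^Q=h_a^P$ for all $a<i$, while $h_i^Q\le h_i^P$ and $h_i^Q\ne h_i^P$. This is a strict partial order. A vector of $M$ is *led by $P$* if it is a unit times $v_P$ plus a combination of vectors $v_Q$ with $Q\prec P$.

### 4.2. Starting vectors

Consider types B and D with $N=2$, and let $\omega_r=(1^r,0^{n-r})$ with $r<n$. A matrix of weight $\omega_r$ has $r$ rows $++$, followed by rows $+-$ or $-+$.

In type B we regard these matrices as one *family*. In type D we divide them into two families by the parity of $\nu_1$. Each family contains exactly one admissible matrix. Its last $n-r$ rows are $+-$, except that row $n$ may be $-+$ in type D.

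**Lemma 5.** Each family supports a highest weight vector whose coefficients on that family are all units.

*Proof.* Consider the simple reflections $s_i$ that involve only coordinates beyond the $r$-th, acting on both columns. The families are the orbits of the group they generate.

If $s_i$ exchanges two distinct matrices, then $e_i$ sends them to unit multiples of one basis vector, and that basis vector arises from no other matrix. So their coefficients in a highest weight vector agree up to a unit.

A highest weight vector over $\mathbb F$ is therefore determined by one coefficient in each family. By Lemma 4, these coefficients can be prescribed freely. ∎

Return to all types and all $N$. Among the paths $h\ge c$ with a given endpoint there is a lowest one, which we call *minimal*. It oscillates between $c$ and $c+1$ for an even number of steps and then climbs. Call an admissible matrix *minimal* if all its heights are minimal. Every $\lambda\in\pi$ has a minimal matrix, which is unique except in type D.

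Cut a minimal matrix $P$ into *blocks*: the columns $(1,2),(3,4),\dots$, and a last single column if $N$ is odd. Each block is admissible, and the weights of the blocks depend only on $\lambda$.

Attach a highest weight vector to each block. For a block of weight $\omega_r$ with $r<n$ in type B or D, use the vector of Lemma 5 for its family. In all other cases use the basis vector of the block. In type C this is the highest weight vector $v_{\{1,\dots,k\}}$ of some $\Lambda^k$, with $k$ rows $++$ followed by rows $-+$.

Let $y_P\in H_\lambda$ be the tensor product of these vectors. **It is led by $P$.** Indeed, its other terms arise by turning peaks into valleys, apart from changes to row $n$ in type D. By parity, such a change is always accompanied by a change in an earlier row.

### 4.3. Generation

**Proposition 6.** For every $P\in\mathcal P(\lambda)$ there are a minimal $P_0\in\mathcal P(\lambda)$ and a monomial $a_P$ in the $b_j^{(r)}$ such that $y_P:=a_Py_{P_0}$ is led by $P$. These vectors form an $\mathcal A$-basis of $H_\lambda$, and $H_\lambda$ is a direct summand of $M_\lambda$.

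*Proof.* We induct on the sum of all values of the heights. Suppose $P$ is not minimal, and write $h_i=h_i^P$.

*Step 1: a smaller admissible matrix.* Let $i_0$ be the first index with $h_{i_0}$ not minimal. Among the positions where $h_{i_0}$ exceeds the minimal path, choose $j$ with $h_{i_0}(j)$ largest. Then $h_{i_0}$ has a peak at $j$, and $h_{i_0}(j)\ge c+2$.

Let $s$ be maximal such that, for every $i\le s$, we have $h_i(j)\ge c+2$ and $h_i$ has no valley at $j$. Minimal paths have valleys only at height $c$, so $s\ge i_0$.

For a path $h$, let $h^\uparrow$ and $h^\downarrow$ be the highest and lowest paths that agree with $h$ away from $j$. Both operations preserve order.

Let $r\ge1$ be the number of $i\le s$ for which $h_i$ has a peak at $j$. Apply $j$-flips to these rows to get a matrix $P^-$. Its heights are
$$g_i=h_i^\downarrow\quad(i\le s),\qquad g_i=h_i\quad(i>s).$$
This holds for row $n$ in type D too, since a flipped peak has height at least $2$. Note that $g_i^\uparrow=h_i$ for $i\le s$.

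The matrix $P^-$ is admissible. Clearly $g_s\ge c$, so we need only check that $g_s\ge h_{s+1}$ when $s<n$. If $h_{s+1}$ has a valley at $j$, then $h_{s+1}=h_{s+1}^\downarrow\le g_s$. Otherwise $h_{s+1}(j)<c+2\le h_s(j)$, and parity gives $h_{s+1}(j)\le h_s(j)-2\le g_s(j)$.

*Step 2: triangularity.* We claim:

> Suppose $Q=P^-$ or $Q\prec P^-$, and let $Q'$ arise from $Q$ by $j$-flips in at most $r$ rows. Then $Q'\prec P$, unless $Q=P^-$ and $Q'=P$.

Let $u_i$ and $u'_i$ be the heights of $Q$ and $Q'$. Go through $i=1,2,\dots$, assuming that $u_a=g_a$ and $u'_a=h_a$ for all $a<i$. The hypothesis on $Q$ then gives $u_i\le g_i$.

* If $i\le s$, then $u_i'\le u_i^\uparrow\le g_i^\uparrow=h_i$. If $u_i'=h_i$, then $u_i$ agrees with $g_i$ away from $j$. So $u_i\ge g_i^\downarrow=g_i$, and $u_i=g_i$.
* If $i>s$, all $r$ flips have already been used. So $u'_i=u_i\le g_i=h_i$.

In both cases, either $u'_i\ne h_i$, which gives $Q'\prec P$, or the assumption extends to row $i$. If it extends to all rows, then $Q\prec P^-$ is impossible, so $Q=P^-$. The flipped rows are then those of Step 1, so $Q'=P$. This proves the claim.

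*Step 3: the induction.* We show that $b_j^{(r)}y_{P^-}$ is led by $P$. In types B and D this follows from the claim and Lemma 3.

In type C, the claim shows that $F_j^{(r)}y_{P^-}$ is led by $P$. For $a\ge1$ it shows that every term of $F_j^{(r-a)}y_{P^-}$ is $\prec P$. The operator $Y_j^{(a)}$ is built from the $E$'s and $K$'s, so it can only lower heights. Hence $b_j^{(r)}y_{P^-}$ is led by $P$ in this case too.

*Step 4: the basis.* The coefficients of $v_Q$ in $y_P$, for $P,Q\in\mathcal P(\lambda)$, form a triangular matrix with units on the diagonal. So the $y_P$ are a basis of a direct summand of $M_\lambda$. This summand lies in $H_\lambda$ and has the same rank by Lemma 4. It therefore equals $H_\lambda$. ∎

## 5. The centralizer of $U$

Order $\pi=\{\lambda^1,\lambda^2,\dots\}$ so that $\lambda^b>\lambda^a$ implies $b<a$. By (W3) there is a filtration $0=M^0\subset M^1\subset\cdots$ in which $M^a/M^{a-1}$ is a direct sum of copies of $\Delta(\lambda^a)$. The term $M^a$ is the intersection of $M$ with the sum of the first $a$ isotypic components of $M_{\mathbb F}$. So it is stable under $\mathcal E$.

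Let $\mathcal E$ act on $H_\lambda^\vee=\operatorname{Hom}_{\mathcal A}(H_\lambda,\mathcal A)$ through $*$. For $y,y'\in H_\lambda$, a *lift of $(y,y')$* is an element of $\mathcal E$ that kills $M_\mu$ for all $\mu\not\le\lambda$ and acts on $M_\lambda$ by $v\mapsto\langle y',v\rangle y$. Here $\langle\ ,\ \rangle$ is the form of §2.1.

**Lemma 7.** For $\lambda=\lambda^a$, we have $M^a/M^{a-1}\cong\Delta(\lambda)\otimes H_\lambda^\vee$ as $U\otimes\mathcal E$-modules. Every pair $y,y'\in H_\lambda$ has a lift.

*Proof.* Distinct isotypic components are orthogonal, so $M_\lambda^{a-1}$ is the orthogonal complement of $H_\lambda$ in $M_\lambda$. Since $H_\lambda$ is a direct summand and the form is unimodular, we get $M_\lambda/M_\lambda^{a-1}\cong H_\lambda^\vee$. This proves the first claim.

For the second, choose the ordering so that the weights before $\lambda$ are exactly those not $\le\lambda$. The vector $y$ gives a map $\Delta(\lambda)\to M$, and $y'$ gives a functional on $H_\lambda^\vee$. Together they give a map $M^a/M^{a-1}\to M$. By (W2) it extends to $M/M^{a-1}$, all of whose weights are $\le\lambda$. This extension defines a lift. ∎

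**Proposition 8.** $\mathcal I=\mathcal E$.

*Proof.* *Step 1: types B and D with $N\le2$.* For $N=1$, the algebra $\mathcal E$ is spanned by the identity in type B and by the two $1_\zeta$ in type D.

For $N=2$, Lemma 4 shows that $\mathcal E$ has rank $n+1$ in type B and $4n+2$ in type D. In type B take the elements $b_1^{(r)}$ for $0\le r\le n$. In type D take $b_1^{(r)}1_\zeta$ whenever some matrix of class $\zeta$ has at least $r$ rows that can be flipped. There are four such $\zeta$ for each $r<n$, and two for $r=n$.

For each of these elements, choose a matrix entry that involves exactly $r$ flips, with source of class $\zeta$ in type D. By Lemma 3, the values of our elements at these entries form a triangular matrix with unit diagonal. So the elements span a direct summand of $\operatorname{End}_{\mathcal A}(M)$. It lies in $\mathcal E$ and has the same rank, so it equals $\mathcal E$.

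*Step 2: for minimal $P_0,Q_0\in\mathcal P(\lambda)$, the algebra $\mathcal I$ contains a lift of $(y_{P_0},y_{Q_0})$.*

In type C, the minimal matrix is unique, and its $i$-th row is $(-+)^{m-\lambda_i}(++)^{\lambda_i}$. Its class is $\lambda^\dagger$, and
$$1_{\lambda^\dagger}M=\Lambda^{n-\lambda_1^\dagger}\otimes\dots\otimes\Lambda^{n-\lambda_m^\dagger}.\tag{2}$$
All weights of (2) are $\le\lambda$, and its $\lambda$-weight space is $\mathcal Av_{P_0}$. So $1_{\lambda^\dagger}$ is the required lift.

In types B and D, corresponding blocks of $P_0$ and $Q_0$ have the same weight. Apply Lemma 7 to each block and take the tensor product of the lifts. It kills a tensor product of weight spaces unless each weight is at most the corresponding block weight. It is therefore a lift of $(y_{P_0},y_{Q_0})$. It lies in $\mathcal I$ by Step 1, because $b_j^{(r)}$ acts only on the tensor factors $j,j+1$ of $S^{\otimes N}$.

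*Step 3: spanning.* Let $P,Q\in\mathcal P(\lambda)$, with $P_0,Q_0$ as in Proposition 6, and let $\phi_0$ be the lift from Step 2. Then
$$\phi_{PQ}=a_P\,\phi_0\,a_Q^*$$
is a lift of $(y_P,y_Q)$. It lies in $\mathcal I$ by Lemma 2.

Suppose $\phi\in\mathcal E$ kills $M_{\lambda^b}$ for all $b<a$, and put $\lambda=\lambda^a$. Then $\phi$ kills $M^{a-1}$, so over $\mathbb F$ its image has no weight greater than $\lambda$. Hence $\phi|_{M_\lambda}$ is a map from $M_\lambda/M_\lambda^{a-1}=H_\lambda^\vee$ to $H_\lambda$.

By Proposition 6, we can subtract an $\mathcal A$-combination of the $\phi_{PQ}$ so that the result also kills $M_\lambda$. Continuing through $\pi$ reduces $\phi$ to $0$. Thus the $\phi_{PQ}$ span $\mathcal E$. ∎

By counting ranks, the $\phi_{PQ}$ form an $\mathcal A$-basis of $\mathcal E$.

## 6. The centralizer of $U^\imath$

In this section $\Bbbk$ is any field over $\mathcal A$. In types B and D, the module $M_\Bbbk$ need not have every $T_\Bbbk(\lambda)$, $\lambda\in\pi$, as a summand. The following weaker property is enough.

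**Lemma 9.** For every $\lambda\in\pi$, the module $\Delta_\Bbbk(\lambda)$ embeds in $M_\Bbbk$.

*Proof.* Write $\lambda$ as the sum of the block weights of a minimal matrix. By (W3), it suffices to treat one block. Then (W3) settles every case except $N=2$ and $\lambda=\omega_r$ with $r<n$, in types B and D.

In that case, Lemma 5 gives a highest weight vector $y$ whose coefficients on the whole basis of $M_{\omega_r}$ are units. Put $V=U_\Bbbk y\subset M_\Bbbk$, a quotient of $\Delta_\Bbbk(\omega_r)$. We must show that $\dim V\ge\binom{2n+1}r$ in type B and $\dim V\ge\binom{2n}r$ in type D.

Grade $M_\Bbbk$ by $\nu_1$. Let $\operatorname{gr}V$ be the span of the top-degree components of the elements of $V$; it has the same dimension as $V$. It is stable under the Levi subalgebra of type $\mathfrak{gl}_n$, which preserves degree. It is also stable under $f_n\otimes k_n^{-1}$, the top-degree part of $f_n$.

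For $\mu\in\{0,\pm1\}^n$, let $z_\mu$ be the basis vector whose $i$-th row is $++$, $-+$ or $--$ according as $\mu_i$ is $1$, $0$ or $-1$. It is the unique basis vector of top degree in $M_\mu$.

If $d=\langle\mu,\alpha_i^\vee\rangle>0$, then $f_i^{(d)}$ acts on the basis of $M_\mu$ by applying $s_i$ to both columns, up to units, and $e_i^{(d)}$ reverses this. So for each $\mu$ in the Weyl orbit of $\omega_r$, the module $V$ contains a vector of weight $\mu$ with all coefficients nonzero. Thus $z_\mu\in\operatorname{gr}V$ whenever $\mu$ has exactly $r$ nonzero entries.

The same operators with $i<n$ show that $\{\mu:z_\mu\in\operatorname{gr}V\}$ is stable under permutations. The operator $f_n\otimes k_n^{-1}$ replaces a final $1$ in $\mu$ by $0$ in type B, and a final $(1,1)$ by $(0,0)$ in type D. Hence $\operatorname{gr}V$ contains $z_\mu$ for all
$$\mu=\mu(a,b)=(1^a,0^{n-a-b},(-1)^b),\qquad a+b\le r,$$
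subject to $a+b\equiv r\pmod2$ in type D.

Both columns of $z_{\mu(a,b)}$ are highest weight vectors of minuscule $\mathfrak{gl}_n$-modules. By (W3), it generates the $\mathfrak{gl}_n$-Weyl module of highest weight $\mu(a,b)$. These submodules have distinct $(\nu_1,\nu_2)=(n-a,b)$, so their sum is direct.

Finally, for $a+b\le n$, the module $\bigwedge^a\mathbb C^n\otimes\bigwedge^b(\mathbb C^n)^*$ is the sum of the simple modules of highest weights $\mu(a-d,b-d)$, for $0\le d\le\min(a,b)$. So our direct sum has dimension $\binom{2n}r$ in type D. In type B it has dimension $\binom{2n}r+\binom{2n}{r-1}=\binom{2n+1}r$. ∎

**Proposition 10.** The image of $U_\Bbbk$ in $\operatorname{End}_\Bbbk(M_\Bbbk)$ is the commutant of $\operatorname{End}_{U_\Bbbk}(M_\Bbbk)$. Its dimension is $\sum_{\lambda\in\pi}(\operatorname{rk}\Delta(\lambda))^2$.

*Proof.* We omit the subscript $\Bbbk$. Choose a basis $v_1,\dots,v_d$ of $M$, and put
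$$v=(v_1,\dots,v_d)\in M^{\oplus d},\qquad X=Uv,\qquad C=M^{\oplus d}/X .$$
Then $X$ is isomorphic to the image of $U$.

For $\mu\in\pi$, Lemma 9 and duality give a surjection $g:M\to\nabla(\mu)$. Any $w\in\nabla(\mu)$ has the form $g(\sum c_iv_i)$, and then $g\circ\sum c_i\operatorname{pr}_i$ sends $v$ to $w$. So every map $X\to\nabla(\mu)$ extends to $M^{\oplus d}$, and
$$\dim\operatorname{Hom}(X,\nabla(\mu))=\dim\nabla(\mu).$$
For dominant $\mu\notin\pi$ we have $\operatorname{Hom}(X,\nabla(\mu))=0$, since $\mu$ is not a weight of $X$.

By (W2) it follows that $\operatorname{Ext}^1(C,\nabla(\mu))=0$ for all $\mu$. So $C$ has a Weyl filtration by (W4), and
$$(M^{\oplus d}:\Delta(\mu))-(C:\Delta(\mu))=\dim\operatorname{Hom}(X,\nabla(\mu)).$$
This gives the stated dimension of $X$.

Every Weyl factor of $C$ embeds in $M$ by Lemma 9. By (W2), maps to $M$ extend from any term of the filtration to all of $C$. Hence $C$ embeds in some $M^{\oplus d'}$, and $X$ is the kernel of a $U$-map $M^{\oplus d}\to M^{\oplus d'}$.

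An operator $z$ that commutes with $\operatorname{End}_U(M)$ preserves this kernel. So $zv=uv$ for some $u\in U$, which means that $z$ acts as $u$. ∎

## 7. Proof of the Theorem

**(a)** The commutant of finitely many operators on $M$ is the kernel of a map $\partial$ between free $\mathcal A$-modules of finite rank. Suppose the commutant has the same dimension over every field over $\mathcal A$. Then $\operatorname{coker}\partial$ has constant fibre dimension, so it is projective, because $\mathcal A$ is a noetherian domain. Hence the image and kernel of $\partial$ are direct summands, and the kernel commutes with every base change.

Apply this first to the action of $U$. By (W2) and Lemma 4, $\operatorname{End}_{U_\Bbbk}(M_\Bbbk)$ has dimension $\sum_\lambda|\mathcal P(\lambda)|^2$ for every $\Bbbk$. Thus $\operatorname{End}_{U_R}(M_R)=R\otimes\mathcal E$, and $U_R^\imath$ surjects onto it by Proposition 8.

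Apply it next to $\mathcal Z=\operatorname{End}_{U^\imath}(M)$. By what was just proved and Proposition 10, the dimension over a field is again constant. So $\operatorname{End}_{U_R^\imath}(M_R)=R\otimes\mathcal Z$. By Proposition 10, the map $U\to\mathcal Z$ is surjective modulo every maximal ideal of $\mathcal A$. By Nakayama's lemma it is surjective, and it stays so after base change.

**(b)** We showed in §2.1 that $M$ is tilting. The first filtration is that of Lemma 7, and the second is its contravariant dual.

**(c)** Let $P_0$ be the minimal matrix of weight $\lambda$. Its rows lie in fundamental $\mathbf U$-modules (or the trivial module), whose tensor product has highest weight $\lambda^\dagger$. The vector $v_{P_0}$ has $\mathfrak{gl}_{2m}$-weight $(\lambda_1^\dagger,0,\dots,\lambda_m^\dagger,0)$, so it is an extremal vector of the top component of this tensor product. Proposition 6 now gives
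$$H_\lambda=U^\imath v_{P_0}\cong\Delta^\imath(\lambda^\dagger).$$

Evaluation at $v_{P_0}$ embeds $\operatorname{Hom}_{U^\imath}(H_\lambda,M)$ in $M$, and the image contains $Uv_{P_0}$. By (2) and (W3), $Uv_{P_0}\cong\Delta(\lambda)$ is an $\mathcal A$-direct summand of $M$. By (a) over $\mathbb F$, the image has the same rank as $\Delta(\lambda)$. So the image equals $Uv_{P_0}$.

Now let $\Bbbk$ be a field. The action of $U_\Bbbk$ factors through the generalized $q$-Schur algebra of the saturated set $\pi$. This algebra is quasi-hereditary of dimension $\sum_{\lambda\in\pi}(\operatorname{rk}\Delta(\lambda))^2$ [Dot], so by Proposition 10 it is the image of $U_\Bbbk$. By (2), every $T_\Bbbk(\lambda)$ with $\lambda\in\pi$ is a summand of $M_\Bbbk$.

We apply Ringel duality [Don, A4], using $*$ to identify $\mathcal E_\Bbbk$ with its opposite algebra. It gives three conclusions:

* $\mathcal E_\Bbbk$ is quasi-hereditary, with standard modules $\operatorname{Hom}(\Delta_\Bbbk(\lambda),M_\Bbbk)$.
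* $M_\Bbbk$ is a full tilting $\mathcal E_\Bbbk$-module.
* The simple module labelled by $\mu$ occurs $(T_\Bbbk(\mu):\Delta_\Bbbk(\lambda))$ times in the standard module labelled by $\lambda$.

By Proposition 6, $\Bbbk\otimes H_\lambda$ embeds in $\operatorname{Hom}(\Delta_\Bbbk(\lambda),M_\Bbbk)$, and the dimensions agree by (W2). So the standard modules are the $\Delta_\Bbbk^\imath(\lambda^\dagger)$. By (a), $\mathcal E_\Bbbk$ is the image of $U^\imath_\Bbbk$, which completes the proof. ∎
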